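\documentclass[11pt]{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}\newcommand{\x}{\mathbf x}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Log}{Log}
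\DeclareMathOperator{\wh}{wh}\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\lcm}{lcm}\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{Kac polynomials of valued quivers and tensor product\\ of representations of $\SL_n(\F_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For split semisimple characters $\chi_1,\dots,\chi_k$ of $\GL_n(\F_q)$, Scognamiglio proved that
$$\langle\chi_1\otimes\cdots\otimes\chi_k,1\rangle=M_{Q,\alpha,V}(q),$$
where $M_{Q,\alpha,V}(t)$ is built from the Kac polynomials of a star-shaped quiver $Q$. We extend this formula to all irreducible characters of all groups between $\SL_n(\F_q)$ and $\GL_n(\F_q)$, with no genericity assumption and no condition on $q$.

The terms of the extended formula are indexed by cyclic covers of the projective line, and they involve root systems which are not simply laced. We attach Kac polynomials to these root systems, and prove that they have non-negative coefficients and are non-zero exactly at the roots. We deduce non-vanishing criteria for the constituents of split semisimple characters.
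\end{abstract}

\tableofcontents

\section{Introduction}

We study tensor products of irreducible characters of $\SL_n(\F_q)$, and of the groups between it and $\GL_n(\F_q)$, by means of root systems and Kac polynomials.

\subsection{Review on multiplicities}

Hausel, Letellier and Rodriguez-Villegas \cite{HLV1,HLV2} showed that $\langle\chi_1\otimes\cdots\otimes\chi_k,1\rangle$ is given by a Kac polynomial when $(\chi_i)$ is a generic tuple of split semisimple characters of $\GL_n(\F_q)$. Letellier treated generic tuples of any type \cite{Let1} and tuples of unipotent characters \cite{Let2}.

Scognamiglio \cite{Sco1} removed the genericity assumption in the split semisimple case. Such a tuple determines a star-shaped quiver $Q$, a dimension vector $\alpha$, and a set $V$ of dimension vectors, its \emph{level}. The multiplicity is then $M_{Q,\alpha,V}(q)$, where
\begin{equation}\label{MV}
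\sum_\beta M_{Q,\beta,V}(t)y^\beta=\Exp\Big(\sum_{\beta\in V}a_{Q,\beta}(t)y^\beta\Big)
\end{equation}
and the $a_{Q,\beta}$ are the Kac polynomials. The theorem allows an extra factor $\Lambda^g$, where $\Lambda$ is the permutation character of the conjugation action on $\mathfrak{gl}_n(\F_q)$. This factor adds $g$ loops to $Q$.

For $\SL_n(\F_q)$, Letellier and Scognamiglio \cite{LS} computed the multiplicities of generic tuples of certain character sheaves. These are not the irreducible characters. A character of $\GL_n(\F_q)$ may split on $\SL_n(\F_q)$, and the multiplicity depends on the constituents chosen. For instance, the three constituents of one principal series character of $\SL_3(\F_q)$ give the triple multiplicities $(q+8)/3$, $(q+5)/3$ and $2$ (see \S\ref{examples}).

\subsection{Valued quivers and Kac polynomials}

A \emph{valued star-shaped quiver} $Q$ has a central vertex $0$ with $g$ loops, legs $0\leftarrow[i,1]\leftarrow\cdots\leftarrow[i,s_i]$ for $1\le i\le k$, and a positive integer $e_i$ attached to each leg. Its Cartan matrix is the usual one, except that the entry in row $[i,1]$ and column $0$ is $-e_i$. Let $I$ be the set of vertices.

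For partitions, put $\langle\lambda,\mu\rangle=\sum_j\lambda'_j\mu'_j$ and $e\mu=(e\mu_1,e\mu_2,\dots)$. Put $z_\mu(t)=t^{\langle\mu,\mu\rangle}\prod_j\prod_{l=1}^{m_j(\mu)}(1-t^{-l})$, where $m_j(\mu)$ is the multiplicity of $j$ in $\mu$.

\begin{definition}
The Kac polynomials of $Q$ are defined by $\sum_\beta a_{Q,\beta}(t)y^\beta=(t-1)\Log\mathcal H_Q$, where
\begin{equation}\label{Hua}
\mathcal H_Q=\sum_{(\mu^v)_{v\in I}}
t^{\,g\langle\mu^0,\mu^0\rangle+\sum_i\langle e_i\mu^0,\mu^{[i,1]}\rangle+\sum_{i,j}\langle\mu^{[i,j]},\mu^{[i,j+1]}\rangle}
\prod_{v\in I}\frac{y_v^{|\mu^v|}}{z_{\mu^v}(t)}
\end{equation}
and the sum is over all families of partitions. For $V\subseteq\N^I\setminus\{0\}$ we define $M_{Q,\beta,V}$ by \eqref{MV}.
\end{definition}

When all $e_i=1$, this is Hua's formula \cite{Hua} for the usual Kac polynomials. Kac's theorem \cite{Kac1} and the positivity theorem of \cite{HLV3} extend as follows.

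\begin{theorem}\label{thmKac}
For every valued star-shaped quiver, $a_{Q,\beta}(t)$ is a polynomial with non-negative integer coefficients. It is non-zero if and only if $\beta$ is a positive root, and it equals $1$ if $\beta$ is a real root.
\end{theorem}

The exponents in \eqref{Hua} are those of the fermionic formulae of non-simply laced type \cite{HKOTY}. This construction differs from counting representations of species, as in \cite{Hub}. Our proof of positivity follows Davison's method \cite{Dav2,Dav3}, applied to relations of the kind introduced by Geiss, Leclerc and Schr\"oer \cite{GLS}.

\subsection{Valued quivers and characters}\label{intro3}

Let $\SL_n(\F_q)\subseteq H\subseteq\GL_n(\F_q)$, and let $H^\perp$ be the group of characters of $\F_q^*$ trivial on $\det H$. Fix $g\ge0$ and irreducible characters $\psi_1,\dots,\psi_k$ of $H$. Choose an irreducible character $\chi_i$ of $\GL_n(\F_q)$ above $\psi_i$, and put
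$$\Xi_i=\{\xi_i\in H^\perp\mid\chi_i\otimes(\xi_i\circ\det)=\chi_i\},\qquad
\Xi=\Big\{\xi\in\prod_i\Xi_i\ \Big|\ \xi_1\cdots\xi_k=1\Big\}.$$
One constituent of $\chi_i|_H$, which we call \emph{standard}, is singled out by a degenerate Whittaker model (see \S\ref{irr}). The space of $\psi_i$ is the translate of the standard one by a matrix of some determinant $a_i$. Define a character of $\Xi$ by $\varphi(\xi)=\prod_i\xi_i(a_i)^{-1}$.

For $\xi\in\Xi$, let $d_i$ be the order of $\xi_i$, and put $d=\lcm(d_i)$ and $e_i=d/d_i$. The $\xi_i$ generate a cyclic group of order $d$ and have product $1$. So they are the local monodromies of a connected cyclic cover of a curve of genus $g$. The genus $g_\xi\in\N$ of this cover satisfies
\begin{equation}\label{RH}
2g_\xi-2=d(2g-2)+\sum_i(d-e_i).
\end{equation}
Put $\varepsilon(\xi)=-1$ if $q\equiv3$, $n\equiv2$ and $\#\{i\mid d_i\text{ even}\}\equiv2$ modulo $4$. Put $\varepsilon(\xi)=1$ otherwise.

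For $\eta\in H^\perp$ we define in \S\ref{mainsec} an explicit polynomial $M_{\xi,\eta}(t)\in\Q[t]$. It is built from the Kac polynomials of the valued quivers with $g_\xi$ loops and values $e_1,\dots,e_k$.

\begin{theorem}\label{main}
For every $q$ and all irreducible characters $\psi_1,\dots,\psi_k$ of $H$,
\begin{equation}\label{mainformula}
\langle\Lambda^g\otimes\psi_1\otimes\cdots\otimes\psi_k,1\rangle_H
=\frac1{|\Xi_1|\cdots|\Xi_k|}\sum_{\eta\in H^\perp}\sum_{\xi\in\Xi}\varepsilon(\xi)\varphi(\xi)\,M_{\xi,\eta}(q).
\end{equation}
Suppose that the $\chi_i$ are split semisimple. Let $Q,\alpha,V_\eta$ be the quiver, dimension vector and level of $(\chi_1\otimes(\eta\circ\det),\chi_2,\dots,\chi_k)$. Then $\Xi$ acts on the root lattice of $Q$, the vectors fixed by $\xi$ form the root lattice of a valued quiver $Q_\xi$, and
$$M_{\xi,\eta}=M_{Q_\xi,\alpha,V_\eta^\xi}\in\N[t],$$
where $V_\eta^\xi$ is the set of $\xi$-fixed vectors of $V_\eta$.
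\end{theorem}

For $H=\GL_n(\F_q)$ there is a single term, and the split semisimple case is the formula of \cite{Sco1}. For $\SL_n(\F_q)$, quivers with loops occur even when $g=0$. By \eqref{reduction} below, the character $\Lambda$ therefore enters the study of ordinary tensor products.

Call an expression of $\alpha$ as an unordered sum of positive roots of $Q$ lying in $V$ a \emph{decomposition of level $V$}.

\begin{theorem}\label{thmNV}
Suppose that the $\chi_i$ are split semisimple.
\begin{enumerate}
\item Suppose that $\varepsilon=1$ on $\Xi$ and that the $\psi_i$ are standard. Then \eqref{mainformula} is the value at $q$ of a polynomial with non-negative rational coefficients, and no other choice of constituents gives a larger multiplicity. It is non-zero if and only if, for some $\eta$, there is a decomposition of level $V_\eta$.
\item Suppose that, for some $\eta$, a decomposition of level $V_\eta$ contains a root $\beta$ with $(\beta,\beta)<0$. Then \eqref{mainformula} is non-zero for every choice of constituents, once $q$ exceeds a constant depending only on $n,k,g$.
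\item Suppose that, for all $\eta$, the decompositions of level $V_\eta$ contain only real roots. Then $M_{\xi,\eta}$ is the number of these decompositions fixed by $\xi$. If $\varepsilon=1$, then \eqref{mainformula} is non-zero if and only if $\varphi$ is trivial on the stabilizer of some decomposition.
\end{enumerate}
\end{theorem}

In the remaining case isotropic roots occur, but no other imaginary roots. The relevant Kac polynomials are then given in closed form by \eqref{affine}, and the top coefficients of the $M_{\xi,\eta}$ by Proposition \ref{top}.

\begin{remark}
We need the character values of $H$. For $\SL_n(\F_q)$ they were determined by Shoji \cite{Sho} in large characteristic and by Bonnaf\'e \cite{Bon} for large $q$. The passage from $n$ to $n/d$ which governs them appears for generalized Green functions in \cite[Theorem 8.1]{DLM}, and for twisted orbital integrals in \cite{Wal}. Since we need every $q$ and the exact constants, Section \ref{twisted} gives a direct proof of the form we use.
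\end{remark}

\subsection{Final questions}

Theorem \ref{thmNV} is not a complete non-vanishing criterion. We do not know whether the bound on $q$ in (2) is needed. In the isotropic case we have no cancellation-free criterion for non-standard constituents, and \S\ref{examples} shows that cancellations do occur. Outside the split semisimple case we prove only the formula. We also do not know whether $a_{Q,\beta}(q)$ counts a natural set when some $e_i>1$.

\section{Preliminaries}

\subsection{Plethystic operations}

For a series $f(t,y)$ without constant term in the variables $y$, put $\Exp f=\exp\sum_{r\ge1}f(t^r,y^r)/r$. Its inverse is $\Log$. We write $p_j$ and $s_\mu$ for power sums and Schur functions, and $n(\mu)=(\langle\mu,\mu\rangle-|\mu|)/2$.

A nilpotent matrix of Jordan type $\mu$ over $\F_q$ has a centralizer of order $z_\mu(q)$. Let $\tilde H_\mu(\x;t)$ be the modified Hall--Littlewood function. The coefficient of $x_0^{b_0}x_1^{b_1}\cdots$ in $\tilde H_\mu(\x;q)$ counts the flags stable under this matrix whose successive quotients have dimensions $b_0,b_1,\dots$.

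\subsection{Characters of $\GL_n(\F_q)$}\label{GL}

We recall the results we need from \cite{Gre}, \cite[Chapter IV]{Mac} and \cite[\S\S9--12]{Zel}. Put $G_n=\GL_n(\F_q)$ and $\Theta_r=\Hom(\F_{q^r}^*,\C^*)$. Let $\Theta$ be the union of the $\Theta_r$, embedded in each other by the norm maps. Frobenius acts on $\Theta$ by $\theta\mapsto\theta^q$.

The irreducible characters $\chi_\lambda$ of $G_n$ are indexed by the Frobenius-invariant maps $\lambda$ from $\Theta$ to partitions with $|\lambda|:=\sum_\theta|\lambda(\theta)|=n$. The trivial character has $\lambda(1)=(n)$. Tensoring with $\eta\circ\det$ translates $\lambda$ by $\eta$, and the central character of $\chi_\lambda$ is $\prod_\theta\theta^{|\lambda(\theta)|}$. We call $\chi_\lambda$ \emph{split semisimple} if $\lambda$ is supported on $\Theta_1$ and each $\lambda(\theta)$ has at most one part.

\medskip\noindent(G1) Take a set of variables $Y_O$ for each Frobenius orbit $O$. Put $s_\lambda=\prod_Os_{\lambda(O)}(Y_O)$ and $\sg(\lambda)=(-1)^{|\lambda|-\sum_O|\lambda(O)|}$. For $\theta\in O\subseteq\Theta_l$ put $p_{l,\theta}=p_{l/|O|}(Y_O)$. For $\zeta\in\F_{q^r}^*$, let $f\mapsto f[\zeta,r]$ be the substitution $p_j\mapsto\sum_{\theta\in\Theta_{rj}}\theta(\zeta)p_{rj,\theta}$, where $\theta$ is evaluated as a character of $\F_{q^{rj}}^*$. If $x\in G_n$ has Jordan type $\mu_P$ at the irreducible polynomial $P$, with root $\zeta_P$, then
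$$\sum_{|\lambda|=n}\sg(\lambda)\chi_\lambda(x)s_\lambda=\prod_P\tilde H_{\mu_P}(\x;q^{\deg P})[\zeta_P,\deg P].$$

\noindent(G2) Harish-Chandra induction and restriction make the class functions $\mathcal C=\bigoplus_n\mathcal C_n$ a commutative and cocommutative Hopf algebra. The $\chi_\lambda$ supported on one orbit $O$ span a Hopf subalgebra $\mathcal A_O$. The map $\chi_\lambda\mapsto s_{\lambda(O)}$ identifies it isometrically with the Hopf algebra of symmetric functions. Every $\chi_\lambda$ is the product of its components in the $\mathcal A_O$.

\medskip\noindent(G3) Deligne--Lusztig induction $F\mapsto R(F)$ is a bijection from the Frobenius-invariant functions on the torus $\F_{q^m}^*$ to the primitive elements of $\mathcal C_m$. If the semisimple part of $h$ is conjugate to $\zeta\in\F_{q^m}^*$, then $R(F)(h)=F(\zeta)R(1)(h)$. Moreover $R(1)(h)=m$ if $\zeta$ generates $\F_{q^m}$ over $\F_q$. If $F$ is a combination of characters in $O$, then $R(F)\in\mathcal A_O$.

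\medskip\noindent(G4) Let $U$ be the upper unitriangular group and $\Psi$ a non-trivial character of $\F_q$. For a composition $\nu$ of $n$, put $\Psi_\nu(u)=\Psi(\sum u_{j,j+1})$, omitting the $j$ which are partial sums of $\nu$. Put
$$\wh_\nu(f)=|U|^{-1}\sum_{u\in U}f(u)\overline{\Psi_\nu(u)},\qquad\wh=\wh_{(n)}.$$
On $\mathcal A_O$, the functional $\wh$ is the pairing with the $s_{(1^j)}$. For $\nu(\lambda)=\sum_\theta\lambda(\theta)'$ we have $\wh_{\nu(\lambda)}(\chi_\lambda)=1$.

\subsection{Root systems of valued quivers}\label{roots}

Let $Q$ be a valued star-shaped quiver. Its \emph{unfolding} $\tilde Q$ is the ordinary star-shaped quiver with $g$ loops and $e_i$ numbered copies of the $i$-th leg. Let $\tilde I$ be its set of vertices, and let $\pi:\Z^{\tilde I}\to\Z^I$ add the coordinates at the copies of each vertex. Let $\beta^\sharp\in\Q^{\tilde I}$ be the lift of $\beta$ which is invariant under permuting the copies.

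Put $(\beta,\gamma)=(\beta^\sharp,\gamma^\sharp)$, using the symmetrized Euler form of $\tilde Q$, and $p(\beta)=1-(\beta,\beta)/2$. The form of $\tilde Q$ is positive definite on vectors supported on the legs. Hence
\begin{equation}\label{convex}
(\gamma,\gamma)\ge(\pi\gamma,\pi\gamma)\qquad(\gamma\in\Z^{\tilde I}).
\end{equation}
We also use the coordinates $b_{i,0}=e_i\beta_0-\beta_{[i,1]}$ and $b_{i,j}=\beta_{[i,j]}-\beta_{[i,j+1]}$, where $\beta_{[i,s_i+1]}=0$. Then $\sum_jb_{i,j}=e_i\beta_0$ and
\begin{equation}\label{form}
(\beta,\beta)=(2-2g)\beta_0^2+\sum_i\frac1{e_i}\Big(\sum_jb_{i,j}^2-e_i^2\beta_0^2\Big).
\end{equation}

The Weyl group $W$ is generated by the reflections $s_v$ in the simple roots $\one_v$ at loop-free vertices. The reflections on the $i$-th leg permute the $b_{i,j}$. Integrality of $\beta^\sharp$ is preserved by $W$.

The real roots are the translates of these $\one_v$. The \emph{fundamental set} consists of the non-zero $\beta\in\N^I$ with $(\beta,\one_v)\le0$ for all $v$. The support of such a vector is connected and contains $0$, because the legs are of finite type. The positive imaginary roots are the translates of the fundamental set. Equivalently, they are the $\beta\ne0$ with $W\beta\subseteq\N^I$ \cite[Chapter 5]{Kac2}. So they are closed under addition, and include every lattice point on a segment joining two of them. From now on imaginary roots are positive. A root with $\beta_0>0$ has all $b_{i,j}\ge0$.

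The next lemma is due to Kac.

\begin{lemma}\label{Kaclemma}
Let $\beta$ be in the fundamental set and $0<\gamma<\beta$. Then $(\gamma,\beta-\gamma)\le0$, with equality only if $\beta$ is isotropic and $\gamma$ is proportional to $\beta$. Consequently two imaginary roots have non-positive pairing, and are orthogonal only if they are isotropic and proportional.
\end{lemma}

\begin{proof}
Write $\gamma_v=c_v\beta_v$ on the support of $\beta$. Then
$$(\gamma,\beta-\gamma)=\sum_vc_v(1-c_v)\beta_v(\beta,\one_v)+\frac12\sum_{v\ne v'}(\one_v,\one_{v'})\beta_v\beta_{v'}(c_v-c_{v'})^2,$$
and every term is non-positive. Equality forces $c_v$ to be constant, and then $(\beta,\beta)=0$. For the last assertion, move the sum of the two roots to the fundamental set.
\end{proof}

\section{Twisted characters}\label{twisted}

In this section $\xi\in\Theta_1$ is a single character, of order $d$.

\subsection{Twisted class functions}

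Let $\mathcal C_n^\xi$ be the space of functions on $G_n$ with $f(yxy^{-1})=\xi(\det y)f(x)$, with its usual inner product. Let $B_{a,b}\subseteq G_{a+b}$ be the standard parabolic subgroup. Define an associative product on $\mathcal C^\xi=\bigoplus_n\mathcal C^\xi_n$ by
$$(f\cdot f')(x)=\sum_{\substack{y\in G_{a+b}/B_{a,b}\\ y^{-1}xy\in B_{a,b}}}\xi(\det y)\,(f\otimes f')(y^{-1}xy),$$
where $f\otimes f'$ is inflated from $G_a\times G_b$. Its adjoint is Harish-Chandra restriction.

If $h\in G_m$ has elementary divisors $P_1^{l_1},P_2^{l_2},\dots$, let $h^{[d]}\in G_{dm}$ be the matrix of $X$ on $\bigoplus_j\F_q[X]/(P_j^{dl_j})$, using the basis $1,X,X^2,\dots$ in each summand. A permutation of blocks whose sizes are divisible by $d$ has determinant in $\ker\xi$. So $f(h^{[d]})$ does not depend on the order of the summands.

\begin{prop}\label{flat}
Functions in $\mathcal C^\xi$ are supported on the conjugates of the matrices $h^{[d]}$. The formula
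$$f(h^{[d]})=\Lambda(h)^{(d-1)/2}f^\flat(h)$$
defines an isometric isomorphism of algebras $\mathcal C^\xi\to\mathcal C$. It therefore also commutes with Harish-Chandra restriction.
\end{prop}

\begin{proof}
Modulo its unipotent radical, the centralizer $Z(x)$ is a product of general linear groups over extensions of $\F_q$, one for each distinct elementary divisor $P^l$. On such a factor, $\det$ is the $l$-th power of the norm of the determinant. So $\xi\circ\det$ is trivial on $Z(x)$ exactly when $d$ divides every $l$. This gives the support and the bijectivity. The isometry follows from
\begin{equation}\label{cent}
|Z(h^{[d]})|=\Lambda(h)^{d-1}|Z(h)|,\qquad\Lambda(h^{[d]})=\Lambda(h)^d.
\end{equation}

Both algebras are tensor products over the irreducible polynomials $P$. Fix $P$ and put $q_P=q^{\deg P}$. For $h$ that is $P$-primary of type $\lambda$, let $u_\lambda$ be the twisted function supported on the class of $h^{[d]}$, with value $1$ at $h^{[d]}$. The usual Hall algebra is generated by the modules of types $(1^s)$. So it suffices to prove
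\begin{equation}\label{Pieri}
u_{(1^s)}\cdot u_\mu=\sum_\lambda q_P^{(d-1)(n(\lambda)-n(\mu)-n(1^s))}\,g^\lambda_{\mu,(1^s)}(q_P)\,u_\lambda,
\end{equation}
where $g^\lambda_{\mu,\nu}$ is the Hall polynomial.

Let $M$ be the $P$-primary module of type $d\lambda$. The coefficient of $u_\lambda$ on the left is a weighted count of the submodules $N$ of type $(d^s)$ with $M/N$ of type $d\mu$. Put $R=\F_q[X]/(P^d)$ and $F_j=M[P^d]\cap P^{dj}M$. Then $E_j=F_j/F_{j+1}$ is free over $R$, of rank $r_j=m_{j+1}(\lambda)$. For $N\subseteq F_0$, let $N_j$ be the image of $N\cap F_j$ in $E_j$.

For $0\le a<d$ we have $F_0\cap P^{dj+a}M=F_{j+1}+P^aF_j$. Hence the number of cyclic summands of $M/N$ of length greater than $dj+a$ is
$$\lambda'_{j+1}-\operatorname{length}\big((N_j\cap P^aE_j)/(N_j\cap P^{a+1}E_j)\big).$$
This is independent of $a$ exactly when $N_j$ is free. So the submodules to be counted are those for which each $N_j$ is free of rank $c_j=\lambda'_{j+1}-\mu'_{j+1}$.

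Any such $N$ is spanned by part of a basis of $F_0$ adapted to the flag $(F_j)$. The group $\Aut M$ is transitive on adapted bases: divide the basis vectors by the appropriate powers of $P$ to obtain generators of $M$. So these submodules form a single orbit. The weight is constant on the orbit, since $\xi\circ\det$ is trivial on $\Aut M$. It is $1$ for a sum of submodules of the given cyclic summands, where the change of basis is unitriangular up to a permutation of blocks.

The orbit has
$$\prod_j|\Gr_{c_j}(R^{r_j})|\prod_{j<l}|R|^{c_j(r_l-c_l)}$$
elements, where $\Gr$ is the set of free summands of the given rank. This equals $q_P^{(d-1)\delta}$ times its value for $d=1$, where $\delta$ is the degree of that value in $q_P$. That value is $g^\lambda_{\mu,(1^s)}(q_P)$, of degree $n(\lambda)-n(\mu)-n(1^s)$ \cite[II.4]{Mac}. This proves \eqref{Pieri}.
\end{proof}

Put $\mathcal G(\eta)=\sum_{a\ne0}\eta(a)\Psi(a)$ and $\tau(\xi)=q^{-(d-1)/2}\prod_{j=1}^{d-1}\mathcal G(\xi^j)$. Since $\mathcal G(\eta)\mathcal G(\eta^{-1})=\eta(-1)q$ for $\eta\ne1$, we have
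\begin{equation}\label{tau}
\tau(\xi)=1\quad(d\text{ odd}),\qquad\tau(\xi)=\xi(-1)^{d(d-2)/8}\,\upsilon\quad(d\text{ even}).
\end{equation}
Here $\upsilon\sqrt q$ is the quadratic Gauss sum, so $\upsilon^2=(-1)^{(q-1)/2}$.

\begin{lemma}\label{whit}
For $f\in\mathcal C^\xi_{dm}$ and a composition $\nu$ of $m$, we have $\wh_{d\nu}(f)=\tau(\xi)^m\wh_\nu(f^\flat)$.
\end{lemma}

\begin{proof}
By Harish-Chandra restriction we may take $\nu=(m)$. The functional $\wh$ is multiplicative on $\mathcal C^\xi$ and on $\mathcal C$. Indeed, in the sum over $U\backslash G_{a+b}/B_{a,b}$ only the permutation exchanging the two blocks contributes, and $\xi$ is trivial on its determinant.

Both sides factor through the unipotent Hall algebra, which is generated over $\C$ by the $u_{(m)}$ with $P=X-1$. Put $n=dm$. If $u\in U$ has non-zero superdiagonal entries $a_1,\dots,a_{n-1}$ and $v$ is the last basis vector, then $\det(v,uv,\dots,u^{n-1}v)=\prod_j(-a_j)^j$. Therefore
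$$\wh(u_{(m)})=q^{1-n}\prod_{j=1}^{n-1}\mathcal G(\xi^j)=(-1)^{m-1}q^{1-m-(d-1)m/2}\tau(\xi)^m.$$
The same computation with $d=1$ shows that this is $\tau(\xi)^m\wh(u_{(m)}^\flat)$.
\end{proof}

\subsection{Twisted traces of irreducible representations}\label{irr}

Let $\rho$ be a representation with character $\chi_\lambda$. By (G4), it contains a unique line on which $U$ acts by $\Psi_{\nu(\lambda)}$. Suppose that $\lambda$ is invariant under translation by $\xi$. There is then a unique operator $A_\xi$ which is the identity on this line and satisfies $A_\xi\rho(x)=\xi(\det x)\rho(x)A_\xi$. Put $\chi_\lambda^\xi(x)=\tr(A_\xi\rho(x))$.

By Schur orthogonality these functions form an orthonormal basis of $\mathcal C^\xi$. Their products and restrictions are twisted traces on the induced and restricted representations. Only the $\xi$-stable constituents contribute to such a trace, and one of multiplicity one has a non-zero coefficient.

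As $\xi$ runs over the stabilizer of $\lambda$ in $H^\perp$, the $A_\xi$ form a group which spans $\End_H(\rho)$. Their joint eigenspaces are the irreducible constituents of $\rho|_H$. The \emph{standard} constituent is the one fixed by all the $A_\xi$. On its translate by $\rho(y)$, the operator $A_\xi$ acts by $\xi(\det y)$.

The map $\theta\mapsto\theta^d$ is surjective on $\Theta$, with kernel $\langle\xi\rangle$. So $\lambda^\flat(\theta^d)=\lambda(\theta)$ defines a bijection from the $\xi$-stable parameters of size $dm$ to the parameters of size $m$.

\begin{prop}\label{char}
For $h\in G_m$ we have $\chi_\lambda^\xi(h^{[d]})=\tau(\xi)^{-m}\Lambda(h)^{(d-1)/2}\chi_{\lambda^\flat}(h)$.
\end{prop}

\begin{proof}
For a Frobenius orbit $O$, let $\mathcal B_O$ be the span of the $(\chi_\lambda^\xi)^\flat$ with $\lambda^\flat$ supported on $O$. By Proposition \ref{flat}, it is a Hopf subalgebra of $\mathcal C$, with the same graded dimension as $\mathcal A_O$.

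\emph{Step 1: $\mathcal B_{\{1\}}=\mathcal A_{\{1\}}$.} Put $n=dm$, $\xi(0)=0$, and
$$S_m(x)=\sum_{v\in\F_q^n}\xi\big(\det(v,xv,\dots,x^{n-1}v)\big).$$
Let $f(x)$ be the part of this sum in which the matrix $(v,xv,\dots)$ lies in the upper triangular group $B$. Then $S_m(x)=\sum_{y\in G_n/B}\xi(\det y)f(y^{-1}xy)$.

The function $f$ vanishes unless $x_{lj}=0$ for all $l>j+1$. In that case it equals $(q-1)\xi(\prod_jx_{j+1,j}^{n-j})$. Hence $f(xb)=f(x)\prod_j\xi(b_{jj})^{-j}$ for $b\in B$. So $f$, and with it $S_m$, is a sum of matrix coefficients of the principal series in which each element of $\langle\xi\rangle$ occurs $m$ times. Thus $S_m^\flat\in\mathcal B_{\{1\}}$.

The matrix $h^{[d]}$ is cyclic exactly when $h$ is. Its cyclic vectors then form a torsor under $Z(h^{[d]})$. For the vector $(1,\dots,1)\in\bigoplus_j\F_q[X]/(P_j^{dl_j})$, the determinant is a product of resultants of $d$-th powers, so it lies in $\ker\xi$. By \eqref{cent}, $S_m^\flat=q^{(d-1)m/2}T_m$, where $T_m(h)$ is the number of cyclic vectors of $h$.

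Let $1_m$ be the trivial character of $G_m$. Sorting vectors by the submodule they generate gives $\sum_jT_j\cdot1_{m-j}=q^m1_m$. So the $T_m$ generate $\mathcal A_{\{1\}}$, and Step 1 follows by comparing dimensions.

\emph{Step 2: $\mathcal B_O=\mathcal A_O$.} By the Milnor--Moore theorem, $\mathcal B_O$ is generated by its primitive elements. By (G3), it suffices to show that $R(F)\in\mathcal B_O$ forces $F$ to be a combination of characters in $O$.

Let $\mathbf G=\{(x,z)\in\GL_n\times\mathbb G_m\mid\det x=z^d\}$. This is a connected reductive group, and its rational points map onto $\ker(\xi\circ\det)$ with central kernel. Let $\mathbf L$ be the inverse image of the Levi subgroup whose group of rational points is $L=\GL_d(\F_{q^m})$. An element $f\in\mathcal C_n^\xi$ inflates to a class function on $\mathbf G(\F_q)$. Lusztig restriction to $\mathbf L$ commutes with central translations and with conjugation by $L$. Extending by zero, we obtain a $\xi$-twisted class function ${}^*\!Rf$ on $L$.

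We use two standard facts. First, $({}^*\!Rf)(l)$ depends only on the values of $f$ at elements with the same semisimple part as $l$. It equals $f(l)$ when the centralizer of that semisimple part lies in $\mathbf L$ \cite[Proposition 12.2]{DM}. Second, Lusztig restriction respects geometric Lusztig series \cite[Corollary 6]{Lus}. For $\mathbf G$, the series of the constituents of $\chi_\lambda$ records the multiset $(|\lambda(\theta)|)_\theta$ up to translation by $\langle\xi\rangle$.

Fix a regular unipotent $u\in L$, and let $f^\flat=R(F)$. The first fact and (G3) give
$$({}^*\!Rf)(\zeta u)=\kappa(\zeta)F(\zeta)\qquad(\zeta\in\F_{q^m}^*).$$
Here $\kappa$ does not depend on $F$, and it is non-zero at generators of the field $\F_{q^m}$.

If $R(F)\in\mathcal B_O$, the second fact shows that ${}^*\!Rf$ is a combination of twisted traces of characters of $L$ supported on cosets $\theta\langle\xi\rangle$ with $\theta^d\in O$. Such a character has central character $\theta^d\omega$, where $\omega=\xi^{d(d-1)/2}$. So $\omega^{-1}\kappa F$ is a combination of characters in $O$. By Step 1 this applies to $F=1$ and $O=\{1\}$. Hence $\kappa$ is a non-zero multiple of $\omega$, and Step 2 follows.

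\emph{Step 3: individual characters.} Identify $\mathcal A_O$ with the symmetric functions. Let $f_\mu=(\chi_\lambda^\xi)^\flat$, where $\lambda^\flat$ is supported on $O$ with value $\mu$. We show by induction that $f_{(j)}$ is proportional to $s_{(j)}$, the case $j=1$ being clear.

The $\xi$-stable constituents of the Harish-Chandra restrictions of the corresponding character again have one-part partitions. So, for $0<l<j$, the component of bidegree $(l,j-l)$ of the coproduct of $f_{(j)}$ is $c_l\,s_{(l)}\otimes s_{(j-l)}$. The scalar $c_l=\langle f_{(j)},p_1^j\rangle=:c$ does not depend on $l$. Thus $f_{(j)}-cs_{(j)}$ is primitive, hence a multiple of $p_j$. By (G4) and Lemma \ref{whit}, $\wh$ vanishes on $f_{(j)}$ and $s_{(j)}$, but not on $p_j$. Therefore $f_{(j)}=cs_{(j)}$.

By Young's rule, $f_{(\mu_1)}f_{(\mu_2)}\cdots$ is a non-zero multiple of $f_\mu$ plus a combination of the $f_\nu$ with $\nu$ strictly dominating $\mu$. The $f_\mu$ are orthonormal, so descending induction shows that $f_\mu$ is proportional to $s_\mu$. Multiplying over orbits, $(\chi_\lambda^\xi)^\flat$ is proportional to $\chi_{\lambda^\flat}$ for every $\lambda$. Finally $\nu(\lambda)=d\nu(\lambda^\flat)$ and $\wh_{\nu(\lambda)}(\chi_\lambda^\xi)=1$, so Lemma \ref{whit} gives the constant.
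\end{proof}

\section{Kac polynomials of valued quivers}

\subsection{Generating functions and plethystic identities}

Fix $g$ and $e=(e_1,\dots,e_k)$. For sets of variables $\x_1,\dots,\x_k$, put
$$\Omega(t)=\sum_\mu\frac{t^{g\langle\mu,\mu\rangle}}{z_\mu(t)}\prod_{i=1}^k\tilde H_{e_i\mu}(\x_i;t),\qquad\A(t)=(t-1)\Log\Omega(t).$$

\begin{lemma}\label{leg}
For a partition $\rho$,
\begin{equation}\label{legeq}
\sum_{\mu^1,\dots,\mu^s}t^{\langle\rho,\mu^1\rangle+\sum_j\langle\mu^j,\mu^{j+1}\rangle}\prod_j\frac{y_j^{|\mu^j|}}{z_{\mu^j}(t)}
=\tilde H_\rho(1,y_1,y_1y_2,\dots,y_1\cdots y_s;t)\,K_s(y),
\end{equation}
where $K_s$ does not depend on $\rho$, and $K_1=\Exp(y_1/(t-1))$. Consequently, if $\beta_0>0$, then $a_{Q,\beta}$ is the coefficient of $\prod x_{i,j}^{b_{i,j}}$ in $\A$.
\end{lemma}

\begin{proof}
Take $t=q$ and a nilpotent endomorphism $N$ of type $\rho$ on a space $E_0$. The left side counts diagrams $E_s\to\cdots\to E_1\to E_0$ with a nilpotent endomorphism extending $N$. Each is weighted by the inverse of the number of its automorphisms which are trivial on $E_0$.

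A diagram splits as $D_1\oplus D_2$, where $D_1$ is the flag of images in $E_0$ and $D_2$ vanishes at $0$. We have $\Hom(D_2,D_1)=0$. So $N$ extends exactly when the flag is stable, and the factor $|\Hom(D_1,D_2)|$ cancels between endomorphisms and automorphisms. The remaining sum over $D_2$ is $K_s$. For $s=1$ it is $\sum_\mu y^{|\mu|}/z_\mu(t)=\prod_{j\ge1}(1-yt^{-j})^{-1}$.

For the last assertion, apply \eqref{legeq} to each leg in \eqref{Hua} and take $\Log$.
\end{proof}

Thus $\A$ is the generating function of the Kac polynomials. Applying the substitution of (G1) to each $\x_i$, with its own copy of the variables $Y_O$, put
$$\A^{[r]}=\frac1{q^r-1}\sum_{\zeta\in\F_{q^r}^*}\A(t^r)[\zeta,r].$$
Explicitly, a monomial $\prod_lp_{j_l}$ of $\A(t^r)$ is replaced by the sum of the $\prod_lp_{rj_l,\theta_l}$ over the $\theta_l\in\Theta_{rj_l}$ such that $\prod_l\prod_{0\le a<j_l}\theta_l^{q^{ra}}=1$.

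\begin{definition}
Let $\lambda=(\lambda_1,\dots,\lambda_k)$ with $|\lambda_i|=e_im$. Define $M_{g,e,\lambda}(t)$ to be $\prod_i\sg(\lambda_i)$ times the coefficient of $s_{\lambda_1}\otimes\cdots\otimes s_{\lambda_k}$ in $\exp\sum_{r\ge1}\A^{[r]}/r$.
\end{definition}

Besides $g$ and $e$, this depends only on finite combinatorial data. They are the partitions $\lambda_i(\theta)$, the permutation of the supports by Frobenius, and the set of relations $\prod_{i,\theta}\theta^{b_i(\theta)}=1$ with $0\le b_i(\theta)\le|\lambda_i(\theta)|$.

Suppose that the $\chi_{\lambda_i}$ are split semisimple, with supports $J_i\subseteq\Theta_1$. Take the valued quiver $Q$ with $s_i=|J_i|-1$, and index its coordinates $b_{i,j}$ by $J_i$. The order chosen on $J_i$ does not affect the set of roots. Let $\alpha$ have coordinates $b_i(\theta)=|\lambda_i(\theta)|$. Define the \emph{level} $V$ by
\begin{equation}\label{level}
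\sigma(\beta)=\prod_{i,\theta}\theta^{b_i(\theta)},\qquad V=\{\beta\in\N^I\mid\beta_0>0,\ \sigma(\beta)=1\}.
\end{equation}
When all $e_i=1$, this set and the level defined in \cite{Sco1} contain the same roots $\beta\le\alpha$.

For a class function $\chi$ on $G_{lm}$, write $\chi^{[l]}(h)=\chi(h^{[l]})$. The next computation uses the method of \cite{HLV1,Let2,Sco2}.

\begin{prop}\label{gen}
We have
$$\big\langle\Lambda^g\chi_{\lambda_1}^{[e_1]}\cdots\chi_{\lambda_k}^{[e_k]},1\big\rangle_{G_m}=M_{g,e,\lambda}(q).$$
In the split semisimple case, $M_{g,e,\lambda}=M_{Q,\alpha,V}$.
\end{prop}

\begin{proof}
Multiply the left side by $\bigotimes_i\sg(\lambda_i)s_{\lambda_i}$ and sum over $m$ and $\lambda$. By (G1), the result is $\prod_P\Omega(q^{\deg P})[\zeta_P,\deg P]$. Since $\Omega=\Exp(\A/(t-1))$, its logarithm is
$$\sum_P\sum_{j\ge1}\frac1j\,\frac{\A(q^{j\deg P})[\zeta_P,j\deg P]}{q^{j\deg P}-1}=\sum_{r\ge1}\frac1r\A^{[r]}\Big|_{t=q}.$$

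In the split semisimple case we may keep one variable $x_{i,\theta}$ for each $\theta\in J_i$ and set all others to zero. The substitution $[\zeta,r]$ becomes $x_{i,\theta}\mapsto\theta(N_{\F_{q^r}/\F_q}\zeta)x_{i,\theta}^r$. Averaging over $\zeta$ retains the monomials with $\sigma(\beta)=1$, and Lemma \ref{leg} gives \eqref{MV}.
\end{proof}

\subsection{Positivity}

\begin{prop}\label{pos}
We have $a_{Q,\beta}\in\N[t]$. Hence $M_{Q,\beta,V}\in\N[t]$ and $M_{g,e,\lambda}\in\Q[t]$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the double of $Q$, with an additional loop $\epsilon_v$ at each vertex. For an arrow $a:v\to v'$ of $Q$, put $e(a)=e_i$ if $a$ is $[i,1]\to0$, and $e(a)=1$ otherwise. Consider the potential
$$\mathsf W=\sum_aa^*\big(\epsilon_{v'}a-a\epsilon_v^{e(a)}\big).$$
Let $\mathfrak M_\beta$ be the stack of complex representations of $\Gamma$ of dimension $\beta$, and let $\phi$ be the perverse sheaf of vanishing cycles of $\tr\mathsf W$ on it. The representations with all $\epsilon_v$ nilpotent form a Serre subcategory. So the corresponding substack $\mathfrak M^{\rm nil}_\beta$ is the inverse image of a closed subset of the coarse moduli space.

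Since $\Gamma$ is symmetric, the relative integrality theorem \cite[Theorem A]{DaM} applies. Restricted to this subset, as in \cite{Dav3}, it gives an isomorphism of graded vector spaces
\begin{equation}\label{integrality}
\bigoplus_\beta H_c(\mathfrak M^{\rm nil}_\beta,\phi)\cong\operatorname{Sym}\Big(\bigoplus_{\beta\ne0}B_\beta\otimes H_c(B\C^*)\Big).
\end{equation}
Here each $B_\beta$ is a finite-dimensional $\Z$-graded space, and $\operatorname{Sym}$ follows the Koszul sign rule.

The function $\tr\mathsf W$ is linear in the arrows $a^*$. They form a vector bundle of some rank $N$, and $\dim\mathfrak M_\beta=2N$. Dimensional reduction \cite[Theorem A.1]{Dav1} therefore identifies $H_c(\mathfrak M^{\rm nil}_\beta,\phi)$, with no shift, with $H_c(\mathfrak Z_\beta)$. Here $\mathfrak Z_\beta$ is the stack of tuples $(\epsilon_v,a)$ with $\epsilon_v$ nilpotent and $\epsilon_{v'}a=a\epsilon_v^{e(a)}$.

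Stratify $\mathfrak Z_\beta$ by the Jordan types $\mu^v$ of the $\epsilon_v$. If $\epsilon$ has type $\nu$, then $\epsilon^l$ has the type $\rho$ with $\rho'_j=\nu'_{l(j-1)+1}+\cdots+\nu'_{lj}$. Hence
\begin{equation}\label{adj}
\langle\mu,\rho\rangle=\langle l\mu,\nu\rangle.
\end{equation}
So a stratum is the quotient of a vector space, whose dimension is the exponent of $t$ in \eqref{Hua}, by the product of the centralizers of the $\epsilon_v$. Its compactly supported cohomology is even. Giving $t$ degree $2$, its Poincar\'e series is the corresponding term of \eqref{Hua}, expanded in $t^{-1}$.

It follows that the left side of \eqref{integrality} is even, with series $\mathcal H_Q$. Hence each $B_\beta$ is even. The series of $H_c(B\C^*)$ is $1/(t-1)$, so $a_{Q,\beta}=\sum_j\dim B_\beta^{2j}\,t^j\in\N[t,t^{-1}]$.

It remains to exclude negative powers. Take $q\equiv1$ modulo all the $e_i$. Let $l$ be one of the $e_i$, and let $\xi\in\Theta_1$ have order $l$. Let $\chi$ and $\chi'$ be irreducible characters of $G_{lm}$ and $G_m$. Choose $\xi$-stable parameters $\lambda,\nu$ with $\chi_{\lambda^\flat}=\overline{\chi'}$ and $\chi_{\nu^\flat}=1$. By Proposition \ref{char}, \eqref{cent} and \eqref{tau}, the number $\langle\chi^{[l]},\chi'\rangle$ is a root of unity times the average of $\chi_\lambda^\xi\chi_\nu^{\xi^{-1}}\chi$. This average is the trace of an operator of finite order on a space of invariants. So $\chi^{[l]}$ is a combination of characters whose coefficients are algebraic integers.

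Now repeat the end of the proof of Proposition \ref{gen}, keeping only the variables attached to $\theta=1$. It shows that the coefficients of $\Exp\A$ at $t=q$ are algebraic integers, hence integers. An element of $\Z[t,t^{-1}]$ with integer values at infinitely many positive integers is a polynomial. So the coefficients of $\Exp\A$, and hence of $\A$, are polynomials. Finally, if $\beta_0=0$, then $a_{Q,\beta}$ is an ordinary Kac polynomial.
\end{proof}

\subsection{Roots and degrees}

The next proposition completes the proof of Theorem \ref{thmKac}.

\begin{prop}\label{deg}
The polynomial $a_{Q,\beta}$ is non-zero exactly when $\beta$ is a positive root. It is $1$ for real roots, and has degree at most $p(\beta)$ for imaginary roots. For an isotropic root it is monic of degree one if $\beta^\sharp$ is integral, and constant otherwise.
\end{prop}

\begin{proof}
Write $a_\beta=a_{Q,\beta}$, and let $v$ be a loop-free vertex. By \eqref{adj}, the partition $\mu^v$ enters the exponent of \eqref{Hua} as $\langle\mu^v,\rho\rangle$. Here $\rho$ depends only on the other partitions, and $|\rho|=\beta_v+(s_v\beta)_v$. Sum over $\mu^v$ using \eqref{legeq}. Since $\tilde H_\rho$ is symmetric, $\mathcal H_Q\Exp(-y_v/(t-1))$ is invariant under $s_v$.

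Taking $\Log$, we get $a_{\one_v}=1$, $a_{j\one_v}=0$ for $j>1$, and $a_{s_v\beta}=a_\beta$ for all other $\beta$, where $a$ is zero outside $\N^I$. This settles real roots and non-roots. We may now assume that $\beta$ is in the fundamental set.

\emph{The degree.} Encode a term of \eqref{Hua} by its \emph{columns} $\gamma^1,\gamma^2,\dots\in\N^{\tilde I}$. The coordinate of $\gamma^j$ is $(\mu^0)'_j$ at $0$, and $(\mu^v)'_{e_i(j-1)+l}$ at the $l$-th copy of a vertex $v$ of the $i$-th leg. The term has degree $-\frac12\sum_j(\gamma^j,\gamma^j)$ in $t$, and its expansion in $t^{-1}$ has non-negative coefficients.

Conversely, any finite family in $\N^{\tilde I}$ becomes a family of columns after sorting the entries above each vertex. By the rearrangement inequality, sorting does not decrease $-\frac12\sum_j(\gamma^j,\gamma^j)$. So the coefficient of $y^\beta$ in $\mathcal H_Q$ has degree
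\begin{equation}\label{max}
F(\beta)=\max\Big\{-\tfrac12\sum_j(\gamma^j,\gamma^j)\ \Big|\ \gamma^j\in\N^{\tilde I}\setminus\{0\},\ \sum_j\pi\gamma^j=\beta\Big\}.
\end{equation}
By Proposition \ref{pos}, $\deg a_\gamma-1\le F(\gamma)$ for every $\gamma$. By \eqref{convex} and Lemma \ref{Kaclemma}, $F(\beta)\le-(\beta,\beta)/2$. Hence $\deg a_\beta\le p(\beta)$.

\emph{Non-vanishing.} Suppose $a_\beta=0$. Expanding $\mathcal H_Q=\Exp(\sum a_\gamma y^\gamma/(t-1))$ gives $F(\beta)\le\sum_lF(\beta^l)$ for some expression $\beta=\sum_l\beta^l$ with at least two terms. So the maximum in \eqref{max} is attained by a family with at least two members.

For $j>1$, we may permute the copies of the legs in $\gamma^j$ and merge it with $\gamma^1$. Maximality gives $(\gamma^1,w\gamma^j)\ge0$ for every such permutation $w$. Averaging over $w$ and summing over $j$, we get $(\pi\gamma^1,\beta-\pi\gamma^1)\ge0$. By Lemma \ref{Kaclemma}, $\beta$ is isotropic and divisible.

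\emph{Isotropic vectors.} Replace $Q$ by the support of an isotropic $\beta$. If $g>0$, it is the Jordan quiver and $a_\beta=t$. Otherwise $\beta^\sharp$ is a positive radical vector, so $\tilde Q$ is one of $\tilde D_4,\tilde E_6,\tilde E_7,\tilde E_8$. Let $\tilde\delta$ be its minimal imaginary root, and put $Y=y^{\pi\tilde\delta}$.

Call a vector of $\tilde Q$ \emph{sorted} if its coordinates at the copies of each vertex are non-increasing. Let $N(\gamma)$ be the number of sorted real roots of $\tilde Q$ projecting to $\gamma$.

A term of $\mathcal H_Q$ has degree $0$ when all its columns are multiples of $\tilde\delta$. These terms are indexed by partitions. The coefficient of $t^{-1}$ in such a term is $|I|$ times the number of distinct parts. A term has degree $-1$ when one column is a sorted real root and the others are multiples of $\tilde\delta$. A real root lies between two consecutive multiples of $\tilde\delta$, so its position among the columns is determined. Therefore
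$$\mathcal H_Q=\prod_{j\ge1}\frac1{1-Y^j}\cdot\Big(1+t^{-1}\Big(|I|\sum_{j\ge1}Y^j+\sum_{\gamma>0}N(\gamma)y^\gamma\Big)+O(t^{-2})\Big).$$
Adding $\tilde\delta$ shows that $N$ has period $\pi\tilde\delta$, and $N(0)=0$. Since $a_\beta$ is a polynomial, we obtain
\begin{equation}\label{affine}
a_\beta=t+|I|-1\quad\text{if }\beta\in\Z\pi\tilde\delta,\qquad a_\beta=N(\beta)\quad\text{otherwise.}
\end{equation}
The first case is the one in which $\beta^\sharp$ is integral.

Write $\pi\tilde\delta=r\delta$ with $\delta$ indivisible. Then $r$ divides $\tilde\delta_0$ and the coordinates of $\tilde\delta$ on any leg with $e_i=1$. For $\tilde D_4$ and $\tilde E_6$ we have $\tilde\delta_0\le3$. For $\tilde E_7$ and $\tilde E_8$, the shortest leg has $e_i=1$ and coordinate $2$ or $3$. So $r\le3$. If $r>1$, we have shown above that $N(\delta)=a_\delta\ne0$. Negating roots and reversing the order of the copies gives $N(-\delta)=N(\delta)$. By periodicity, $a_{j\delta}\ne0$ for all $j\ge1$.
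\end{proof}

\section{Tensor product of characters}

\subsection{Main result}\label{mainsec}

We return to the notation of \S\ref{intro3}. For $\eta\in H^\perp$, let $\lambda_1,\dots,\lambda_k$ be the parameters of $\chi_1\otimes(\eta\circ\det),\chi_2,\dots,\chi_k$. For $\xi\in\Xi$, form $\lambda_i^\flat$ with respect to $\xi_i$. It has size $e_im$, where $m=n/d$. Define
$$M_{\xi,\eta}=M_{g_\xi,\,e,\,(\lambda_1^\flat,\dots,\lambda_k^\flat)}.$$

We will use twice the following parity statement:
\begin{equation}\label{parity}
\sum_{d_i\text{ even}}e_i\ \text{ is even.}
\end{equation}
Indeed, if $d$ is even, then $e_i$ is odd exactly when $\xi_i^{d/2}\ne1$. In that case $d_i$ is even, and this happens an even number of times because $\prod_i\xi_i=1$.

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{irr}, we have $\psi_i=|\Xi_i|^{-1}\sum_{\xi_i}\xi_i(a_i)^{-1}\chi_i^{\xi_i}$ on $H$. Averaging over $H$ is the same as multiplying by $\sum_{\eta\in H^\perp}\eta\circ\det$ and averaging over $G_n$. A function twisted by a non-trivial character has average zero. So the multiplicity is
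$$\frac1{\prod_i|\Xi_i|}\sum_\eta\sum_{\xi\in\Xi}\varphi(\xi)T_{\xi,\eta},\qquad T_{\xi,\eta}=\frac1{|G_n|}\sum_{x\in G_n}\Lambda(x)^g\prod_i\chi_{\lambda_i}^{\xi_i}(x).$$

By Proposition \ref{flat}, only the classes of the matrices $h^{[d]}=(h^{[e_i]})^{[d_i]}$, with $h\in G_m$, contribute. Apply Proposition \ref{char} and \eqref{cent}. The total exponent of $\Lambda(h)$ is
$$gd+\frac12\sum_ie_i(d_i-1)-(d-1),$$
which is $g_\xi$ by \eqref{RH}. Thus
\begin{equation}\label{reduction}
T_{\xi,\eta}=\prod_i\tau(\xi_i)^{-n/d_i}\cdot\big\langle\Lambda^{g_\xi}\chi_{\lambda_1^\flat}^{[e_1]}\cdots\chi_{\lambda_k^\flat}^{[e_k]},1\big\rangle_{G_m}.
\end{equation}
By Proposition \ref{gen}, the second factor is $M_{\xi,\eta}(q)$.

We compute the first factor from \eqref{tau}. For even $q$ it is $1$. Suppose $q\equiv1\pmod4$. Then $\upsilon=\pm1$, and its exponent is even by \eqref{parity}. Also $\xi_i(-1)=-1$ forces $4\mid d_i$, and then $n(d_i-2)/8\equiv n/4\pmod2$. So the remaining signs are all trivial if $4\nmid n$, and have product $\prod_i\xi_i(-1)^{n/4}=1$ otherwise.

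Suppose $q\equiv3\pmod4$. If $d_i$ is even, then $d_i\equiv2\pmod4$, $\xi_i(-1)=-1$ and $\tau(\xi_i)=\upsilon^{d_i/2}$. The number $r$ of such indices is even, and the factor is $\upsilon^{-nr/2}=(-1)^{nr/4}$. In every case it equals $\varepsilon(\xi)$. This proves \eqref{mainformula}.

Now let the $\chi_i$ be split semisimple. The group $\Xi$ acts on the lattice of $Q$ by translating the sets $J_i$. It preserves the form, the roots, $\alpha$ and $\sigma$. Let $Q_\xi$ be the valued quiver of $(\lambda_i^\flat)$, with $g_\xi$ loops and values $e_i$.

A vector of $Q_\xi$ with coordinates $\bar b_i$ gives a vector of $Q$ by $b_i(\theta)=\bar b_i(\theta^{d_i})$. This multiplies the central coordinate by $d$, and identifies the lattice of $Q_\xi$ with the $\xi$-fixed lattice. The product of the elements of $\theta\langle\xi_i\rangle$ is $\theta^{d_i}$, multiplied by the quadratic character if $d_i$ is even. By \eqref{parity}, the two definitions \eqref{level} of $\sigma$ agree. Propositions \ref{gen} and \ref{pos} complete the proof.
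\end{proof}

\subsection{Folding of roots}

From now on the $\chi_i$ are split semisimple. Fix $\eta$ and $\xi\ne1$, and write $V=V_\eta$. We call the roots of $Q_\xi$ \emph{folded roots}, and regard them as vectors of $Q$. By \eqref{form} and \eqref{RH}, the form of $Q$ restricts to $d$ times the form of $Q_\xi$. Below, $(\,,\,)$ and $p$ refer to $Q$.

\begin{lemma}\label{fold}
\begin{enumerate}
\item An imaginary folded root is an imaginary root of $Q$.
\item The sum of the $\langle\xi\rangle$-orbit of a real root in $V$ is a folded root in $V$.
\item Every real folded root in $V$ is the sum of exactly one orbit of real roots in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $g_\xi\ge1$. Every fixed vector with $\beta_0>0$ and all $b_i(\theta)\ge0$ is an imaginary folded root, as one sees by sorting its coordinates. It is also an imaginary root of $Q$. This is clear if $g\ge1$. If $g=0$, then \eqref{RH} gives
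$$\sum_i\big(\beta_0-\max_\theta b_i(\theta)\big)\ge\beta_0\sum_i(1-1/d_i)\ge2\beta_0,$$
so the sorted vector is in the fundamental set. There are no real folded roots in $V$, and the lemma follows.

Suppose that $g_\xi=0$. Then $g=0$, and the cover is a cyclic cover of the line by itself, so it has exactly two branch points. We may assume that $\xi_2=\xi_1^{-1}$ has order $d$ and that $\xi_i=1$ for $i>2$.

Order each $J_i$ coset by coset, with first element $\theta_i$. Write $[\theta]_i$ for the coordinate vectors, and put
$$\gamma_{a,b}=[\theta_1\xi_1^a]_1+[\theta_2\xi_2^b]_2+\sum_{i>2}[\theta_i]_i\qquad(a,b\in\Z/d).$$
These are the roots with positive central coordinate of a standard subsystem of type $A_{2d-1}$. The $\gamma_{a,a}$ are pairwise orthogonal, and their sum is the central simple folded root.

The central folded reflection $s_0$ is the restriction of the product of the reflections in the $\gamma_{a,a}$. The other simple folded reflections are restrictions of exchanges of two cosets. All these lifts can be taken to commute with $\xi$, and we let $W'\subseteq W$ be the group they generate. A fixed vector pairs equally with all the $\gamma_{a,a}$. So the fundamental set of $Q_\xi$ lies in that of $Q$, which proves (1).

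Consider the vectors $[\theta\xi_1]_1-[\theta]_1$ and $[\theta]_2-[\theta\xi_2]_2$. The homomorphism $\sigma$ takes the value $\xi_1$ on all of them. They are permuted by $W'$: for instance, $s_0$ exchanges $[\theta_1\xi_1^{a+1}]_1-[\theta_1\xi_1^a]_1$ with $[\theta_2\xi_2^a]_2-[\theta_2\xi_2^{a+1}]_2$. So all $W'$-translates of $\sigma$ have the same property, and we may apply $W'$ to a root and to $\sigma$ simultaneously.

For (2), apply $W'$ and a sign to the real root $\gamma$ so that $\gamma_0\ge0$ is minimal. If $\gamma_0=0$, then $\gamma=[\theta]_i-[\theta']_i$. Since $\sigma(\gamma)=1$, the elements $\theta,\theta'$ lie in different cosets, and the orbit sum is a real folded root.

If $\gamma_0>0$, sort the coordinates of the orbit sum. Either the sum lies in the fundamental set of $Q_\xi$, and we are done, or $s_0$ lowers $\gamma_0$. In the second case $s_0\gamma$ is negative, by minimality. Since $s_0$ lies in the Weyl group of $A_{2d-1}$, this forces $\gamma\in A_{2d-1}$. So $\gamma$ is some $\gamma_{a,b}$, and the orbit sum is the central simple folded root.

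For (3), we may assume that the folded root $\beta$ is simple, with $\sigma(\beta)=1$. If it is central, the real roots with orbit sum $\beta$ are the $\gamma_{a,b}$. They form $d$ orbits, indexed by $a-b$. We have $\sigma(\gamma_{a,b})=\sigma(\gamma_{0,0})\xi_1^{a-b}$ and $\sigma(\gamma_{0,0})^d=\sigma(\beta)=1$. So $\sigma$ is trivial on exactly one orbit. If $\beta$ is on the $i$-th leg, the same argument applies to the $d_i$ orbits of roots $[\theta]_i-[\theta']_i$, with $\theta,\theta'$ in two prescribed cosets.
\end{proof}

\subsection{Non-vanishing of multiplicities}

The \emph{degree} of a decomposition $\alpha=\sum_j\beta^j$ of level $V$ is $\sum_jp(\beta^j)$. Suppose that decompositions exist. Let $D$ be the largest degree, and call the decompositions of degree $D$ \emph{maximal}. Ordinary Kac polynomials are monic of degree $p(\beta)$ \cite{Kac1}. So $M_{1,\eta}$ has degree $D$, and its leading coefficient is the number of maximal decompositions.

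Call a vector \emph{$\xi$-full} if it is an isotropic folded root whose lift $\beta^\sharp$ to the unfolding of $Q_\xi$ is integral.

\begin{prop}\label{top}
Let $\xi\ne1$. Then $\deg M_{\xi,\eta}\le D$. The coefficient of $t^D$ is the number of $\xi$-stable maximal decompositions whose imaginary members are all $\xi$-full. It is zero if some decomposition of level $V$ contains a root $\beta$ with $(\beta,\beta)<0$.
\end{prop}

\begin{proof}
By \eqref{MV}, $M_{\xi,\eta}$ is a sum over the decompositions of $\alpha$ into folded roots of $V$. Each contributes a polynomial of degree $\sum_j\deg a_{Q_\xi,\beta^j}$. By Lemma \ref{fold}, replacing every real folded root by its orbit gives a $\xi$-stable decomposition of level $V$ with the same imaginary members.

For an imaginary folded root $\beta$, Proposition \ref{deg} gives
$$\deg a_{Q_\xi,\beta}\le1+(p(\beta)-1)/d\le p(\beta).$$
The two ends are equal exactly when $\beta$ is $\xi$-full, and the polynomial is then monic. In a $\xi$-stable maximal decomposition, no orbit of real members has imaginary sum, since merging it would increase the degree. The first two assertions now follow from Lemma \ref{fold}.

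Suppose that some decomposition contains a root of negative norm, so that $D\ge2$. Suppose also that the coefficient of $t^D$ is non-zero. Then there is a folded decomposition consisting of real folded roots and of $\xi$-full roots $\delta_1,\dots,\delta_D$.

\emph{In every such folded decomposition, the $\delta_j$ are orthogonal and proportional.} Indeed $(\delta_j,\delta_l)$ is non-positive, and it is divisible by $d$ because the lifts are integral. Maximality gives $1-(\delta_j,\delta_l)=p(\delta_j+\delta_l)\le2$. So $(\delta_j,\delta_l)=0$, and Lemma \ref{Kaclemma} applies.

Let $\beta\in V$ be a real folded root, and write $s_\beta\delta_1=\delta_1-c\beta$ with $c\in\Z$. This vector is $\xi$-full and lies in $V$. If $c\ne0$, it is not orthogonal to $\delta_2$. We exclude three cases.
\begin{itemize}
\item If $c>0$, replace $\delta_1$ by $s_\beta\delta_1$ and $c$ copies of $\beta$. This contradicts the preceding paragraph.
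\item If $c=-1$ and $\beta$ is a member, replace $\delta_1$ and $\beta$ by $s_\beta\delta_1$. This gives the same contradiction.
\item If $c\le-2$ and $\beta$ is a member, then $\delta_1+\beta$ lies between $\delta_1$ and $s_\beta\delta_1$, so it is an imaginary root. Its norm is $(1+c)(\beta,\beta)<0$. Merging $\delta_1$ and $\beta$ then gives a decomposition of degree greater than $D$.
\end{itemize}
Hence $(\alpha,\delta_1)=0$, and $(\beta,\delta_1)\le0$ for every real folded root $\beta\in V$.

Lemmas \ref{fold}(2) and \ref{Kaclemma} now give $(\gamma,\delta_1)\le0$ for every root $\gamma$ of $Q$ in $V$. So every member of every decomposition of level $V$ is orthogonal to $\delta_1$. By Lemma \ref{Kaclemma}, none of them has negative norm. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNV}]
Let $E_\eta$ be the space of $G_n$-invariants in the representation with character $\Lambda^g\chi_{\lambda_1}\cdots\chi_{\lambda_k}$. The operators $\bigotimes_iA_{\xi_i}$ give an action of $\Xi$ on $E_\eta$, with character $T_{\xi,\eta}=\varepsilon(\xi)M_{\xi,\eta}(q)$. Therefore
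$$N_\eta=\frac1{|\Xi|}\sum_{\xi\in\Xi}\varepsilon(\xi)\varphi(\xi)M_{\xi,\eta}(q)$$
is the dimension of an isotypic component of $E_\eta$. The multiplicity \eqref{mainformula} is a positive multiple of $\sum_\eta N_\eta$.

(1) For standard constituents $\varphi=1$, and all the $M_{\xi,\eta}$ lie in $\N[t]$. This gives the first two claims. It also shows that $N_\eta\ne0$ exactly when $\dim E_\eta=M_{1,\eta}(q)\ne0$, that is, when there is a decomposition of level $V_\eta$.

(2) By Proposition \ref{top} and positivity,
$$|\Xi|N_\eta\ge q^D-q^{D-1}\sum_{\xi\ne1}M_{\xi,\eta}(1).$$
So it suffices that $q>\sum_{\xi\ne1}M_{\xi,\eta}(1)$. For fixed $n,k,g$, this sum takes only finitely many values.

(3) If there is no decomposition of level $V_\eta$, then $E_\eta=0$ and every $M_{\xi,\eta}$ vanishes. Otherwise $D=0$, and Proposition \ref{top} gives the first claim. If $\varepsilon=1$, then $E_\eta$ is the permutation representation on the decompositions. So $N_\eta$ counts the orbits on whose stabilizer $\varphi$ is trivial.
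\end{proof}

\subsection{Computations}\label{examples}

In both examples $g=0$.

\subsubsection{Three characters of $\SL_3(\F_q)$}

Let $q\equiv1\pmod3$, let $\omega\in\Theta_1$ have order $3$, and let $\chi_1=\chi_2=\chi_3$ be induced from $(1,\omega,\omega^2)$. Then $Q$ is $\tilde E_6$, $\alpha$ is its minimal imaginary root, and $\Xi\cong(\Z/3)^2$. Only the three $\eta\in\langle\omega\rangle$ contribute, and they contribute equally.

Besides $\alpha$ itself, there are nine decompositions into two real roots and three into three real roots. So $M_{1,\eta}=(t+6)+12$. For $\xi=(\omega,\omega,\omega)^{\pm1}$ the cover is an elliptic curve, $Q_\xi$ is the Jordan quiver, and $M_{\xi,\eta}=t$. For the six other non-trivial elements, $Q_\xi$ has one non-empty leg, of value $3$, and $M_{\xi,\eta}=1$. With $c_i=\omega(a_i)$, we get
$$\langle\psi_1\otimes\psi_2\otimes\psi_3,1\rangle=\frac19\Big(q+18+2q\operatorname{Re}(c_1c_2c_3)+\sum_{i\ne j}c_i/c_j\Big).$$
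This is $(q+8)/3$ if the $\psi_i$ are equal, $(q+5)/3$ if they are distinct, and $2$ otherwise. For $q=4$, the values $4,3,2$ agree with the character table of $\mathrm{PSL}_3(\F_4)$ for its three characters of degree $35$.

\subsubsection{A multiplicity which vanishes}

Let $q\equiv1\pmod4$, let $\theta\in\Theta_1$ have order $4$, and put $\omega=\theta^2$. Let $H$ be the kernel of $\omega\circ\det$ in $G_4$. Induce from $G_2\times G_2$, taking $(\theta,\theta\omega)$ for $\chi_1$ and $(1,\omega)$ for $\chi_2,\chi_3,\chi_4$. Then $Q$ is $\tilde D_4$, $\alpha$ is twice its minimal imaginary root, and the two values of $\eta$ contribute equally.

There are four decompositions into two real roots, so $M_{1,\eta}=(t+4)+4$. If $\xi$ has two non-trivial components, then \eqref{affine} gives $a_{Q_\xi,\alpha}=t+2$. There are two further folded decompositions, so $M_{\xi,\eta}=t+4$. For $\xi=(\omega,\omega,\omega,\omega)$ we have $M_{\xi,\eta}=t$. With $c_i=\omega(a_i)=\pm1$, the multiplicity is
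$$\frac18\Big(q+8+(q+4)\sum_{i<j}c_ic_j+q\,c_1c_2c_3c_4\Big).$$
It equals $q+4$ if the signs agree, $1$ if exactly three agree, and $0$ otherwise. So the conclusion of Theorem \ref{thmNV}(2) fails for isotropic roots, for arbitrarily large $q$.

\end{document}
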